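\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Xx}{\mathfrak X}
\newcommand{\Ff}{\mathfrak F}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Rational curves on moduli of stable bundles]{Irreducible components of the spaces of rational curves on moduli of stable bundles of arbitrary rank}
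\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14D20, 14J26, 14J45}
\keywords{stable vector bundles, rational curves, extension spaces, non-reduced components}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r\geq 2$ and fixed determinant on a curve of genus $g\geq 3$. We stratify the scheme of morphisms $\Pp^1\to M$ by spaces of iterated extensions on $C\times\Pp^1$. In every degree we determine which strata are non-empty and compute their dimension.

For anticanonical degree at most $2r(g-1)$ we classify all the irreducible components of this scheme, and we decide which of them are generically reduced. We also find the exact rate of growth of its dimension with the degree, and we show that generically non-reduced components occur in every rank when $g\geq 6$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth, irreducible, complex projective curve of genus $g\geq 3$, let $r\geq 2$ and let $\Lambda\in\Pic^d(C)$. The moduli space $M$ of stable bundles of rank $r$ and determinant $\Lambda$ is smooth, of dimension $(r^2-1)(g-1)$. It is a Fano manifold when $r$ and $d$ are coprime, and much of its geometry has been understood through its rational curves.

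We say that $\varphi:\Pp^1\to M$ has {\em degree} $k$ if $\deg\varphi^*T_M=2k$, and we write $\Mor_k$ for the scheme of such morphisms. The integer $k$ is a multiple of $\gcd(r,d)$. Every irreducible component of $\Mor_k$ has at least the {\em expected dimension}
\[
\varepsilon_k:=2k+(r^2-1)(g-1).
\]
The basic problem is to list these components, with their dimension and their scheme structure.

For $r=2$ and $d$ odd, the components were found by Castravet \cite{Cas}. In higher rank, Sun \cite{Sun} computed the degree of a rational curve from the associated bundle on $C\times\Pp^1$ and studied the curves of minimal degree through a general point. The lines on $M$ are described in \cite{Sun,MS}. Mustopa and Teixidor i Bigas \cite{MT} constructed $\gcd(r,d)$ unobstructed components in each degree, as well as some families of further components. To our knowledge, for $r\geq 3$ the list of components and the dimension of $\Mor_k$ have been known only in the lowest degrees.

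Our approach is to present the bundle $\Ee$ on $C\times\Pp^1$ which defines $\varphi$ as an iterated extension. Up to a twist from $\Pp^1$, the restriction of $\Ee$ to a general line $\{c\}\times\Pp^1$ is
\[
\Oc(a_1)^{\oplus r_1}\oplus\cdots\oplus\Oc(a_l)^{\oplus r_l},\qquad a_1>\cdots>a_l=0 .
\]
This splitting induces a filtration $0=\Ee_0\subset\Ee_1\subset\cdots\subset\Ee_l=\Ee$ with torsion-free quotients $F_i$ of rank $r_i$. Let $d_i$ be the degree of $F_i$ on a curve $C\times\{t\}$ and let $\delta_i:=c_2(F_i\otimes\Oc_{\Pp^1}(-a_i))$, which is non-negative. We call
\[
\tau=(r_i,d_i,a_i,\delta_i)_{1\leq i\leq l}
\]
the {\em type} of $\varphi$, and we denote by $R_\tau$ the locus of morphisms of type $\tau$. Any such collection of integers with $r_i\geq1$, $\delta_i\geq 0$, $\sum r_i=r$, $\sum d_i=d$ and $a_1>\cdots>a_l=0$ is called a type. For $1\leq m\leq l-1$ put
\[
b_m:=a_m-a_{m+1},\qquad \rho_m:=r_1+\cdots+r_m,\qquad s_m:=\rho_m d-r(d_1+\cdots+d_m),
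\]
and put $b_m:=\infty$, $s_m:=0$ for the other values of $m$. Put also $\mu_i:=d_i/r_i$, $\delta:=\sum\delta_i$ and
\[
k(\tau):=\sum_{m=1}^{l-1}b_ms_m+r\delta,\qquad u(\tau):=\sum_{i<j}(a_i-a_j-1)r_ir_j,
\]
\[
w(\tau):=\frac1r\sum_{m=1}^{l-1}(r_m+r_{m+1})s_m+\sum_i r_i\delta_i,\qquad
e(\tau):=(g-1)u(\tau)+w(\tau)-k(\tau).
\]

\begin{definition}\label{def:types}
A type is {\em admissible} if
\begin{itemize}
\item[(A1)] $s_m>0$ for $1\leq m\leq l-1$;
\item[(A2)] whenever $r_i=1$ and $\delta_i>0$, one has $i\geq 2$ and $s_{i-1}>r$.
\end{itemize}
An admissible type is {\em rigid} if
\begin{itemize}
\item[(R1)] whenever $\delta_i>0$, one has $b_{i-1}\geq 2$ and $b_i\geq 2$;
\item[(R2)] whenever $r_i=1$ and $\delta_i>0$, one has $r_{i-1}=1$ and $b_{i-2}\geq 2$.
\end{itemize}
\end{definition}

The main result holds on every curve $C$, with no generality assumption.

\begin{theorem}\label{thm:main}
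Let $g\geq 3$, $r\geq 2$ and $k\geq 1$.
\begin{enumerate}
\item[$(i)$] The locus $R_\tau$ is non-empty if and only if $\tau$ is admissible. In this case it is an irreducible constructible subset of $\Mor_{k(\tau)}$, of dimension $\varepsilon_{k(\tau)}+e(\tau)$.

\item[$(ii)$] Every irreducible component of $\Mor_k$ is the closure $\overline R_\tau$ for a unique type $\tau$, and this type is rigid.

\item[$(iii)$] Let $\tau$ be rigid, with $k(\tau)=k$, and assume that
\begin{equation}\label{eq:N}
\mu_j-\mu_i+\delta\leq g-1\qquad\text{whenever } a_i-a_j\geq 2 .
\end{equation}
Then $\overline R_\tau$ is an irreducible component of $\Mor_k$. Moreover:

\smallskip
\noindent $(iii\text{-}1)$ if $\delta_i=0$ for all $i$ with $r_i=1$, it is generically smooth;

\smallskip
\noindent $(iii\text{-}2)$ otherwise it is generically non-reduced.

\smallskip
\item[$(iv)$] If $k\leq r(g-1)$, every admissible type with $k(\tau)=k$ satisfies \eqref{eq:N}. In this range the irreducible components of $\Mor_k$ are therefore in bijection with the rigid types with $k(\tau)=k$.
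\end{enumerate}
\end{theorem}

\begin{proof}
This occupies Section \ref{S:proof}. Part $(i)$ is given by Propositions \ref{prop:stack} and \ref{prop:nonempty}, part $(ii)$ by Proposition \ref{prop:noother}, part $(iii)$ by Propositions \ref{prop:component} and \ref{prop:reduced}, and part $(iv)$ by Lemma \ref{lem:range}.
\end{proof}

\begin{remark}\label{rem:main}
(a) The rigid types with $u(\tau)=0$ are those with $l=1$, and those with $l=2$, $b_1=1$, $\delta=0$. In degree $k$ they correspond to the solutions $\rho\in\mathbb Z/r$ of $\rho d\equiv k \pmod r$. This recovers the $\gcd(r,d)$ unobstructed components of \cite{MT}.

\smallskip\noindent
(b) For example, let $r=3$, $d=1$ and $k=3$. There are exactly three components, all generically smooth. Their splittings on the general line are $(0,0,0)$, $(2,1,0)$ and $(3,0,0)$, and their dimensions exceed $\varepsilon_3$ by $0$, $g-2$ and $4g-6$.

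\smallskip\noindent
(c) For $k>r(g-1)$ we do not obtain a complete list of components: part $(ii)$ gives a necessary condition and part $(iii)$ a sufficient one. Rigidity alone is no longer sufficient when $k=rg$ and $r\geq 3$. Indeed, a type with ranks $(1,r-2,1)$, $b_1=b_2=1$, $\delta=0$, $s_1,s_2>0$ and $s_1+s_2=rg$ is rigid and has $e(\tau)=-1$.
\end{remark}

The theorem nevertheless has consequences in all degrees. For $1\leq\rho\leq r-1$ let $\sigma_\rho$ be the least positive integer congruent to $\rho d$ modulo $r$, and put
\[
\gamma:=(g-1)\max_{1\leq\rho\leq r-1}\frac{\rho(r-\rho)}{\sigma_\rho}.
\]

\begin{corollary}\label{cor:main}
$(a)$ As $k\to\infty$ through the multiples of $\gcd(r,d)$, one has
\[
\dim\Mor_k=(1+\gamma)k+O(1).
\]
$(b)$ If $g\geq 6$, then for every $r\geq2$ and every $\Lambda$ there are infinitely many $k$ for which $\Mor_k$ has a generically non-reduced component.
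\end{corollary}

\begin{proof}
A type can be specified by the $\rho_m$, $b_m$, $\delta_i$ and by integers $s_m\equiv\rho_md \pmod r$. The $\delta_i$ which are not mentioned below are zero.

$(a)$ By Theorem \ref{thm:main}-$(i)$ we must show that the maximum of $(g-1)u+w$ over the admissible types of degree $k$ is $\gamma k+O(1)$. One has $u\leq\sum b_m\rho_m(r-\rho_m)$ and $w\leq\sum s_m+r\delta$. Since $\gamma\geq 1$ and $s_m\geq\sigma_{\rho_m}$,
\[
(g-1)b_m\rho_m(r-\rho_m)+s_m\leq\gamma b_m\sigma_{\rho_m}+s_m\leq\gamma b_ms_m+r .
\]
Hence $(g-1)u+w\leq\gamma k+r^2$.

Conversely, let $\rho$ attain the maximum defining $\gamma$, and let $k$ be large. As $u\geq(b_m-1)\rho_m(r-\rho_m)$ and $w\geq0$, it suffices to find an admissible type of degree $k$ with $\rho_m=\rho$ and $b_m\sigma_\rho=k-O(1)$ for some $m$. Note that $\gcd(\sigma_1,r)$ divides $k$.
\begin{itemize}
\item If $r=2$, take $l=2$, $s_1=\sigma_1$ and $b_1=k/\sigma_1$.
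\item If $r\geq3$ and $\rho=1$, take $l=2$, $\rho_1=1$ and $s_1=\sigma_1$. Let $b_1\leq k/s_1$ be maximal with $b_1s_1\equiv k\pmod r$, and choose $\delta_2$ so that the degree is $k$.
\item If $\rho\geq2$, take $l=3$, $(\rho_1,s_1)=(1,\sigma_1+r)$ and $(\rho_2,s_2)=(\rho,\sigma_\rho)$. Choose $1\leq b_1\leq r$ with $b_1s_1\equiv k\pmod r$. Let $b_2$ be the largest multiple of $r$ with $b_1s_1+b_2s_2\leq k$, and choose $\delta_2$ so that the degree is $k$.
\end{itemize}

$(b)$ Take $r_1=r_2=1$, $s_1=\sigma_1+r$, $\delta_2=1$ and any $b_1\geq2$. If $r\geq3$, take also $r_3=r-2$, $s_2=\sigma_2$ and $b_2=2$. This type is rigid, and $\mu_j-\mu_i\leq4$ for $i<j$. So Theorem \ref{thm:main}-$(iii\text{-}2)$ applies.
\end{proof}

\section{Preliminaries}\label{S:pre}

We work over $\mathbb C$. Put $S:=C\times\Pp^1$, with projections $p:S\to C$ and $q:S\to\Pp^1$. We write $\ell_c:=p^{-1}(c)$ for the {\em lines}, $C_t:=q^{-1}(t)$, and $F(n):=F\otimes q^*\Oc(n)$. A map between torsion-free sheaves on $S$ is zero if it vanishes on the general line. Since $K_S|_{\ell_c}=\Oc(-2)$, Serre duality gives the following vanishing.

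\begin{lemma}\label{lem:vanish}
Let $F,F'$ be torsion-free on $S$. If all the summands of $\mathcal Hom(F,F')$ on the general line have degree at least $-1$, then $\Ext^2(F,F')=0$.
\end{lemma}

We also use the following theorem of Hirschowitz.

\begin{theorem}[{cf. \cite[Theorem 1.2]{RT}}]\label{thm:hir}
If $U$ and $V$ are general vector bundles of given ranks and degrees on $C$, and $\mu(V)-\mu(U)\leq g-1$, then $\Hom(U,V)=0$.
\end{theorem}

\subsection{Rational curves and bundles on $S$}\label{ss:curves}

The Brauer group of $\Pp^1$ is trivial. So a morphism $\varphi:\Pp^1\to M$ comes from a vector bundle $\Ee$ on $S$, unique up to a twist $\Ee(n)$. One has $\varphi^*T_M=R^1q_*\mathcal End_0\Ee$ and $q_*\mathcal End_0\Ee=0$. As $H^2(\Oc_S)=0$, it follows that
\begin{equation}\label{eq:tangent}
-\chi(\Ee,\Ee)=2k+r^2(g-1),\qquad \dim T_\varphi\Mor_k=\varepsilon_k+\dim\Ext^2(\Ee,\Ee).
\end{equation}

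It is convenient to let the determinant vary. The bundles $\Ee$ on $S$ such that every $\Ee|_{C_t}$ is stable of rank $r$ and degree $d$ form an open substack of the stack of coherent sheaves. The line bundle $\det\Ee|_{C_t}$ does not depend on $t$, and defines a morphism from this substack to $\Pic^d(C)$. Tensoring with $\Pic^0(C)$ shows that this is a fibration, locally trivial in the \'etale topology. Up to the twists $\Ee(n)$, its fibre over $\Lambda$ is a $\mathbb G_m$-gerbe over $\coprod_k\Mor_k$. Thus a $\Pic^0(C)$-invariant locus of bundles, of stack dimension $N$, corresponds to a locus of morphisms of dimension $N-g+1$.

The filtration of the Introduction is the relative Harder--Narasimhan filtration for $p$. It is defined for every torsion-free sheaf $\Ee$ on $S$: the term $\Ee_m$ is the saturation of the image of $(p^*p_*\Ee(-a_m))(a_m)\to\Ee$.

Let $x$ and $y$ be the classes of $\ell_c$ and $C_t$. Then
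\begin{equation}\label{eq:ch}
\operatorname{ch}F_i=r_i+d_ix+r_ia_iy+(a_id_i-\delta_i)xy .
\end{equation}
With $s_{ij}:=r_id_j-r_jd_i$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:chi}
\chi(F_i,F_j)=(a_i-a_j-1)\bigl(r_ir_j(g-1)-s_{ij}\bigr)-r_i\delta_j-r_j\delta_i .
\end{equation}
One has $s_m=\sum_{i\leq m<j}s_{ij}$ and
\begin{equation}\label{eq:mu}
\mu_i=\frac dr-\frac{s_i-s_{i-1}}{rr_i}.
\end{equation}
From \eqref{eq:mu}, summation by parts gives $r\sum_{i<j}s_{ij}=\sum_m(r_m+r_{m+1})s_m$. Adding up \eqref{eq:chi}, we obtain
\begin{equation}\label{eq:sums}
-\chi(\Ee,\Ee)=2k(\tau)+r^2(g-1),\qquad \sum_{i<j}\chi(F_i,F_j)=e(\tau).
\end{equation}
In particular a morphism of type $\tau$ has degree $k(\tau)$. This is Sun's degree formula \cite{Sun}.

\subsection{Filtered sheaves and extension spaces}\label{ss:filt}

We use the filtered Ext groups of Dr\'ezet and Le Potier \cite{DLP}; see also \cite[\S 2.A]{HL}. Let $\Ee,\Ee'$ be sheaves with increasing filtrations and graded pieces $F_i,F'_i$. There is an exact triangle
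\[
\RHom_-(\Ee,\Ee')\to\RHom(\Ee,\Ee')\to\RHom_+(\Ee,\Ee').
\]
The outer terms have increasing filtrations, indexed by $j-i$, whose graded pieces are the sums of the $\RHom(F_i,F'_j)$. The pairs with $j\leq i$ occur in $\RHom_-$, and those with $j>i$ in $\RHom_+$. The complex $\RHom_-$ governs morphisms, extensions and deformations of filtered sheaves.

Suppose that the $F_i$ vary in stacks on which $\Ext^2(F_j,F_i)=0$ for $i<j$. Then the stack of filtered sheaves is obtained from the product of these stacks by a sequence of vector bundle stacks. Its morphism to the product is smooth and surjective, with irreducible fibres of dimension $-\sum_{i<j}\chi(F_j,F_i)$.

On $C$ there is no $\Ext^2$. So the stack $\mathfrak L$ of filtered coherent sheaves on $C$, with graded pieces $F_i$ of given ranks and degrees, is smooth of dimension
\begin{equation}\label{eq:flag}
\dim\mathfrak L=-\sum_{i\leq j}\chi(F_j,F_i).
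\end{equation}

\subsection{Sheaves which are trivial on the general line}\label{ss:standard}

In this subsection only, $r\geq1$, $d$ and $\delta$ are arbitrary. Let $\Ff(r,d,\delta)$ be the stack of torsion-free sheaves $F$ on $S$ which are trivial on the general line and have $\operatorname{ch}F=r+dx-\delta xy$. For such a sheaf $p_*F(-1)=0$ and $\chi(F(-1))=-\delta$. Hence $R^1p_*F(-1)$ is a torsion sheaf of length $\delta$, and $\delta\geq0$.

We call $F$ {\em standard} if this torsion sheaf is $\Oc_D$ for a reduced divisor $D$ and if, when $r\geq2$, $F$ is locally free. This is an open condition. We attach to a standard sheaf two vector bundles $U,V$ of rank $r$ on $C$, with
\[
p^*U\subset F\subset p^*V .
\]

If $r=1$, then $F=p^*V\otimes\mathcal I_Z$, where $Z$ consists of $\delta$ points lying over $D$. We put $U:=V(-D)$, so that $\deg U=d-\delta$ and $\deg V=d$.

If $r\geq2$, then $F|_{\ell_c}$ is trivial for $c\notin D$ and equals $\Oc(1)\oplus\Oc^{\oplus r-2}\oplus\Oc(-1)$ for $c\in D$. The kernel of $F\to\bigoplus_{c\in D}\Oc_{\ell_c}(-1)$ has $c_2=0$. It is therefore trivial on every line, and has the form $p^*U$. Applying this to $F^\vee$ and dualizing, we get
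\begin{equation}\label{eq:kernel}
0\to F\to p^*V\to\bigoplus_{c\in D}\Oc_{\ell_c}(1)\to0 .
\end{equation}
Here $\deg U=d-\delta$ and $\deg V=d+\delta$. Conversely, the kernel of any surjection as in \eqref{eq:kernel} is standard. So every $V$ occurs and, by duality, every $U$ occurs.

\begin{lemma}\label{lem:standard}
Let $\delta\geq0$.
\begin{enumerate}
\item[$(i)$] The stack $\Ff(r,d,\delta)$ is smooth and irreducible, of dimension $-\chi(F,F)$, and its general member is standard. The fibres of its determinant map to $\Pic^d(C)$ are irreducible.
\item[$(ii)$] Let $F$ be standard. If $n\geq0$, then $R^1p_*F(n)=0$. If $n<0$, then $p_*F(n)=0$, and the torsion of $R^1p_*F(n)$ is $\Oc_D$ when $r=1$ or $n=-1$, and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For $r=1$ this follows from the smoothness and irreducibility of the Hilbert scheme of points of $S$.

Let $r\geq2$. By a theorem of Walter \cite[Proposition 2]{Wal}, the torsion-free sheaves on $S$ with given numerical invariants and with $\Ext^2(F,F\otimes\Oc(-\ell_c))=0$ form a smooth irreducible stack. By Lemma \ref{lem:vanish}, it contains $\Ff(r,d,\delta)$ as an open substack, on which $\Ext^2(F,F)=0$. Standard sheaves exist, so they are dense. By $\Pic^0(C)$-invariance they are dense in each fibre of the determinant. Finally, the sequences \eqref{eq:kernel} with $\det V\otimes\Oc(-D)$ fixed form an irreducible family.

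$(ii)$ For $r\geq2$ use the splitting of $F$ on the lines. For $r=1$ push forward the sequence $0\to F(n)\to p^*V(n)\to\Oc_Z\to0$.
\end{proof}

\section{Components of the space of rational curves: proof of Theorem \ref{thm:main}}\label{S:proof}

\subsection{The extension space of a type}\label{ss:ext}

Fix a type $\tau$. Let $\Xx_\tau$ be the stack of filtered sheaves on $S$ whose graded pieces satisfy $F_i(-a_i)\in\Ff(r_i,d_i,\delta_i)$. Lemma \ref{lem:vanish} gives
\begin{equation}\label{eq:ext2}
\Ext^2(F_j,F_i)=\Ext^2(F_j,F_i(-1))=0\qquad\text{for } i\leq j .
\end{equation}

\begin{proposition}\label{prop:stack}
The stack $\Xx_\tau$ is smooth and irreducible, of dimension $-\chi(\Ee,\Ee)+e(\tau)$. If $R_\tau$ is non-empty, it is constructible and irreducible, of dimension $\varepsilon_{k(\tau)}+e(\tau)$.
\end{proposition}

\begin{proof}
By \S\ref{ss:filt} and Lemma \ref{lem:standard}, $\Xx_\tau$ is smooth and irreducible of dimension $-\sum_{i\leq j}\chi(F_j,F_i)$. This equals $-\chi(\Ee,\Ee)+e(\tau)$ by \eqref{eq:sums}.

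The locus where the determinant is $\Lambda$ is also irreducible. Indeed, it maps smoothly, with irreducible fibres, onto the variety of tuples $(\det F_i|_{C_t})_i$ with product $\Lambda$, and this variety is isomorphic to $\Pic^0(C)^{l-1}$.

The filtration of $\Ee\in\Xx_\tau$ is its relative Harder--Narasimhan filtration. Forgetting it changes neither isomorphism classes nor automorphisms. The assertions on $R_\tau$ now follow from \S\ref{ss:curves}.
\end{proof}

When the $F_i(-a_i)$ are standard, we denote by $D_i,U_i,V_i$ the data of \S\ref{ss:standard}. We write $Z_i$ for the set of points where $F_i$ is not locally free. It is non-empty exactly when $r_i=1$ and $\delta_i>0$.

\begin{lemma}\label{lem:general}
Assume that $r_1\geq2$ or $\delta_1=0$. A general $\Ee\in\Xx_\tau$ has the following properties.
\begin{enumerate}
\item[$(i)$] The $F_i(-a_i)$ are standard, the $D_i$ are pairwise disjoint, and $q$ is injective on $\bigcup Z_i$.
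\item[$(ii)$] The sheaf $\Ee_i/\Ee_{i-2}$ is locally free at each point of $Z_i$.
\item[$(iii)$] The sheaf $\Ee$ is locally free, and $\Ee_m$ is a subbundle away from $Z_{m+1}$. Near $z\in Z_{m+1}$, the quotient $\Ee/\Ee_m$ is the direct sum of $\mathcal I_z$ and a free sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ follows from Lemma \ref{lem:standard}. By Lemma \ref{lem:vanish}, $H^2(\mathcal Hom(F_i,F_{i-1}))=0$. Hence
\[
\Ext^1(F_i,F_{i-1})\to H^0(\mathcal Ext^1(F_i,F_{i-1}))
\]
is surjective, and a general extension has non-zero local class at each $z\in Z_i$. By the Koszul resolution of $\mathcal I_z$, a non-split extension of $\mathcal I_z$ by a free $\Oc_{S,z}$-module is free. This proves $(ii)$. Part $(iii)$ follows, since the $F_j$ with $j\neq i$ are locally free along $Z_i$.
\end{proof}

\subsection{Stability and non-emptiness}\label{ss:stab}

To obtain a complete rational curve in $M$, we need a general iterated extension to remain stable in codimension one. The stability of a general extension with two pieces of increasing slope is Lange's conjecture, proved in \cite{RT}. The next lemma is a count of pairs of filtrations, of the kind used by Schofield for quiver representations \cite{Sch}.

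For a coherent sheaf $A$ on $C$ put $\langle A\rangle:=\deg A-\frac dr\rk A$. Let $\mathfrak L$ be the stack of filtered coherent sheaves $E_1\subset\cdots\subset E_l=E$ on $C$ whose graded pieces have ranks $r_i$ and degrees $d_i$.

\begin{lemma}\label{lem:codim}
Let $\mathfrak B\subset\mathfrak L$ be the locus where there is a subsheaf $G\subset E$ such that
\begin{itemize}
\item[(a)] $\langle G\rangle\geq\langle G'\rangle$ for every subsheaf $G'\subset E$;
\item[(b)] at the generic point of $C$, $G$ differs from each of $0,E_1,\dots,E_l$.
\end{itemize}
Then $\mathfrak B$ is contained in a countable union of substacks of codimension at least $g-1$.
\end{lemma}

\begin{proof}
Give $G$ and $Q:=E/G$ the induced filtrations. Let $G_i$ and $Q_i$ be the graded pieces, of ranks $\alpha_i$ and $\beta_i$. Fix the ranks and degrees of these pieces; there are countably many choices.

By \eqref{eq:flag}, the stack of exact sequences $0\to G\to E\to Q\to0$ of filtered sheaves with these invariants has dimension
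\[
-\sum_{i\leq j}\bigl(\chi(G_j,G_i)+\chi(Q_j,Q_i)+\chi(Q_j,G_i)\bigr).
\]
Its map to $\mathfrak L$ is representable. So the image has codimension at least
\begin{align*}
-\sum_{i\leq j}\chi(G_j,Q_i)
&=\sum_{i\leq j}\bigl((g-1)\alpha_j\beta_i+\beta_i\langle G_j\rangle-\alpha_j\langle Q_i\rangle\bigr)\\
&=(g-1)\sum_{i\leq j}\alpha_j\beta_i+\sum_i\beta_i\Bigl\langle\frac{G}{G\cap E_{i-1}}\Bigr\rangle-\sum_j\alpha_j\Bigl\langle\frac{G+E_j}{G}\Bigr\rangle .
\end{align*}
By (a), $\langle G/(G\cap E_{i-1})\rangle\geq0$ and $\langle(G+E_j)/G\rangle\leq0$. Thus the codimension is at least $(g-1)\sum_{i\leq j}\alpha_j\beta_i$.

Suppose that this last sum is zero. Then every index $j$ with $\alpha_j>0$ is smaller than every index $i$ with $\beta_i>0$. This says that $G$ coincides generically with some $E_m$, which is excluded by (b).
\end{proof}

\begin{proposition}\label{prop:nonempty}
The locus $R_\tau$ is non-empty if and only if $\tau$ is admissible.
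\end{proposition}

\begin{proof}
Let $\Ee$ define a point of $R_\tau$. Each $\Ee_m$ is saturated in a vector bundle on a smooth surface, so it is locally free. As $\Ee/\Ee_m$ is torsion-free, $\Ee_m|_{C_t}\to\Ee|_{C_t}$ is injective for every $t$. Stability gives (A1).

Suppose that $r_i=1$ and $\delta_i>0$. Then $F_i$ fails to be locally free at some point $z$. Hence $i\geq2$, and $\Ee_{i-1}\to\Ee_i$ drops rank at $z$. On the curve $C_t$ through $z$, the saturation of $\Ee_{i-1}|_{C_t}$ in $\Ee|_{C_t}$ has degree at least $d_1+\cdots+d_{i-1}+1$. Stability gives $s_{i-1}>r$, which is (A2).

Conversely, let $\tau$ be admissible. Restriction to $C_t$ defines a morphism $\Xx_\tau\times\Pp^1\to\mathfrak L$ of smooth stacks. By \eqref{eq:ext2}, $\Ext^2_-(\Ee,\Ee(-1))=0$. So the map
\[
\Ext^1_-(\Ee,\Ee)\to\Ext^1_-(\Ee|_{C_t},\Ee|_{C_t})
\]
is surjective, and the morphism is smooth. Since $g-1\geq2$, Lemma \ref{lem:codim} shows that a very general $\Ee\in\Xx_\tau$ has $\Ee|_{C_t}\notin\mathfrak B$ for all $t$. We may assume that $\Ee$ is as in Lemma \ref{lem:general}.

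Suppose that the vector bundle $E:=\Ee|_{C_t}$ is not stable. Then the maximum of $\langle\,\cdot\,\rangle$ on the subsheaves of $E$ is attained at a proper non-zero subbundle $G$, and $\langle G\rangle\geq0$. As $E\notin\mathfrak B$, $G$ is the saturation of $\Ee_m|_{C_t}$ for some $0<m<l$. By Lemma \ref{lem:general}, either $C_t$ misses $Z_{m+1}$ and $\langle G\rangle=-s_m/r$, or it contains one point of $Z_{m+1}$ and $\langle G\rangle=1-s_m/r$. These numbers are negative by (A1) and (A2) respectively, a contradiction.

So every $\Ee|_{C_t}$ is stable. Tensoring with an element of $\Pic^0(C)$, we get a point of $R_\tau$.
\end{proof}

\subsection{Construction of the components}\label{ss:comp}

We first show that, under \eqref{eq:N}, the splitting on the general line cannot change in a deformation. Tangent spaces do not suffice for this, because some components are non-reduced. We use instead the leading term of a deformation, whatever its order.

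\begin{lemma}\label{lem:leading}
Let $(T,o)$ be a smooth pointed curve and let $\psi:K^0\to K^1$ be a map of vector bundles on $C\times T$. Let $A$ and $B$ be the kernel and cokernel of $\psi_o:=\psi|_{C\times\{o\}}$. Assume that the torsion of $B$ is $\Oc_\Delta$, with $\Delta$ a reduced divisor. If the generic rank of $\psi$ exceeds that of $\psi_o$, there is a non-zero map
\[
v:A\to(B/{\rm torsion})\otimes\Oc(\Delta).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be a local parameter at $o$. The local ring $R$ of $C\times T$ along $C\times\{o\}$ is a discrete valuation ring with uniformizer $\lambda$. Over $R$, the map $\psi$ is the direct sum of an isomorphism and a map $\lambda^n\psi'$, where $n\geq1$ and $\psi'\not\equiv0$ modulo $\lambda$.

The reduction of $\psi'$ is a non-zero map $v$ between the generic fibres of $A$ and $B$. It is independent of the decomposition: lift an element of $A$ to a section $\xi$ of $K^0\otimes R$ with $\psi(\xi)$ divisible by $\lambda^n$, and take the class of $\lambda^{-n}\psi(\xi)$.

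We bound the pole of $v$ at a point $c\in C$. Over the local ring of $(c,o)$ we split off an isomorphism, so that $\psi(c,o)=0$. If $c\notin\Delta$, then $\psi_o=0$ near $c$. In this case $\lambda^{-n}\psi$ is regular, and so is $v$.

If $c\in\Delta$, then in suitable bases
\[
\psi=\begin{pmatrix}P_{11}&P_{12}\\ P_{21}&f\end{pmatrix},
\]
where the blocks $P_{ij}$ vanish modulo $\lambda$ and the function $f$ reduces to a local parameter $\zeta$ at $c$. Since $f$ is a unit of $R$, the map $v$ is the reduction of $\lambda^{-n}(P_{11}-f^{-1}P_{12}P_{21})$. The matrix $fP_{11}-P_{12}P_{21}$ is regular at $(c,o)$ and divisible by $\lambda^n$. Hence $\zeta v$ is regular at $c$.
\end{proof}

\begin{lemma}\label{lem:splitting}
Let $\tau$ be admissible and satisfy \eqref{eq:N}, and let $\Ee$ define a general point of $R_\tau$. Let $\Ee_T$ be a vector bundle on $S\times T$ with fibre $\Ee$ over $o$. Then $\Ee_T$ has the same splitting as $\Ee$ on the general line.
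\end{lemma}

\begin{proof}
Suppose not. Then, for some integer $n$, the generic value of $h^0$ on the lines is smaller for $\Ee_T(-n)$ than for $\Ee(-n)$. After shrinking $T$, represent the derived direct image of $\Ee_T(-n)$ on $C\times T$ by a map $\psi$ of vector bundles. In the notation of Lemma \ref{lem:leading},
\[
A=p_*\Ee(-n),\qquad B=R^1p_*\Ee(-n),
\]
and the generic rank of $\psi$ exceeds that of $\psi_o$.

By Lemma \ref{lem:standard}-$(ii)$, $A$ has a filtration with graded pieces $p_*F_i(-n)$, for $a_i\geq n$. Likewise $B$ has a filtration $B_\bullet$ with $B_j/B_{j-1}=R^1p_*F_j(-n)$, for $a_j<n$. Let $D'$ be the sum of the $D_j$ over those $j$ with $a_j<n$ for which $r_j=1$ or $a_j=n-1$. The graded pieces of $B$ have torsion of total length one at each point of $D'$, and no torsion elsewhere. So the torsion of $B$ is $\Oc_\Delta$ with $\Delta\leq D'$, and Lemma \ref{lem:leading} provides a non-zero map $v$.

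Let $j$ be the least index such that the image of $v$ lies generically in $B_j$. Then $B_j/B_{j-1}$ has positive rank, so $a_j\leq n-2$. Composing $v$ with the natural map $B_j\to V_j\otimes H^1(\Oc(a_j-n))$ gives a non-zero rational map $v'$.

We claim that $v'$ has at most simple poles, all in $D'$. Let $\xi$ be a section of $A$ near $c$, and let $\zeta$ be a local parameter at $c$.
\begin{itemize}
\item If $c\notin D'$, then $B$ and $B/B_j$ are torsion-free at $c$, so $v(\xi)\in B_j$.
\item If $c\in D'\setminus\Delta$, then $v(\xi)\in B$. Its image in $B/B_j$ is torsion, hence killed by $\zeta$. So $\zeta v(\xi)\in B_j$.
\item If $c\in\Delta$, then $\zeta v(\xi)$ lifts to a section of $B$ whose image in $B/B_j$ is torsion. If this image is non-zero, then $B_j$ is torsion-free at $c$, and the torsion of $B$ maps onto that of $B/B_j$. So the lift can be chosen in $B_j$.
\end{itemize}
This proves the claim.

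We thus have a non-zero map $A\to V_j\otimes\Oc(D')$, and hence one from $p_*F_i(-n)$ for some $i$ with $a_i\geq n$. This sheaf contains $U_i\otimes H^0(\Oc(a_i-n))$ as a subsheaf of full rank. Therefore
\[
\Hom(U_i,V_j\otimes\Oc(D'))\neq0,\qquad a_i-a_j\geq2 .
\]
The divisor $D_i$ is not part of $D'$, and neither is $D_j$ if $r_j\geq2$. The degrees computed in \S\ref{ss:standard} then give
\[
\mu(V_j\otimes\Oc(D'))-\mu(U_i)\leq\mu_j-\mu_i+\delta\leq g-1 .
\]
By \S\ref{ss:standard}, the pair $(U_i,V_j\otimes\Oc(D'))$ is general, up to a common twist by $\Pic^0(C)$. Only finitely many triples $(i,j,n)$ are involved. This contradicts Theorem \ref{thm:hir}.
\end{proof}

\begin{proposition}\label{prop:component}
If $\tau$ is rigid and satisfies \eqref{eq:N}, then $\overline R_\tau$ is an irreducible component of $\Mor_{k(\tau)}$.
\end{proposition}

\begin{proof}
By (A1), there are finitely many admissible types of given degree. If the statement fails, then $R_\tau\subset\overline R_{\tau'}$ for a type $\tau'$ with $k(\tau')=k(\tau)$ and $e(\tau')>e(\tau)$. Choose a family $\Ee_T$ over a smooth pointed curve $(T,o)$, whose fibre $\Ee$ over $o$ is general of type $\tau$ and whose general fibre has type $\tau'$.

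By Lemma \ref{lem:splitting}, the two types have the same $r_i$ and $a_i$. Let $\Hh_m\subset\Ee_T$ be the saturated subsheaves which induce the relative Harder--Narasimhan filtration on the general fibre. Their quotients are flat over $T$. We compare $\Hh_m|_o$ with $\Ee_m$ near each line. Call a pair $(m,c)$ {\em exceptional} if $\ell_c$ meets $Z_{m+1}$.

\smallskip\noindent
{\em Step 1. If $(m,c)$ is not exceptional, every summand of $\Ee_m|_{\ell_c}$ has larger degree than every summand of $(\Ee/\Ee_m)|_{\ell_c}$.}

This is clear if $c$ lies in no $D_i$. If $c\in D_i$ and $r_i\geq2$, the summands of $F_i|_{\ell_c}$ have degrees between $a_i-1$ and $a_i+1$, and the assertion follows from (R1).

Let $c\in D_i$ and $r_i=1$, so that $m\neq i-1$. By (R2) and Lemma \ref{lem:general}, $\Ee_i/\Ee_{i-2}$ is a bundle of rank two near $\ell_c$. Its restriction to $\ell_c$ surjects onto $\Oc(a_i-1)$, so it equals $\Oc(a_{i-1}+1)\oplus\Oc(a_i-1)$. The assertion follows from $b_{i-2}\geq2$ and $b_i\geq2$.

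\smallskip\noindent
{\em Step 2. If $(m,c)$ is not exceptional, then near $\ell_c\times\{o\}$ the sheaf $\Hh_m$ is a subbundle and $\Hh_m|_o=\Ee_m$.}

By Step 1 there is an integer $n$ such that the summands of $\Ee_m|_{\ell_c}$ have degree at least $n$, and those of the quotient have degree less than $n$. Then $h^0(\Ee(-n)|_{\ell_c})=\chi(\Ee_m(-n)|_{\ell_c})$. This is the generic value of $h^0$ on the lines for $\Ee(-n)$, and therefore for $\Ee_T(-n)$.

By Grauert's theorem, the direct image of $\Ee_T(-n)$ on $C\times T$ is locally free near $(c,o)$ and commutes with base change. Its evaluation map has rank $\rho_m$ generically, and also at each point of $\ell_c\times\{o\}$. So its image is a subbundle near this line. This subbundle is $\Hh_m(-n)$, and it restricts to $\Ee_m(-n)$.

\smallskip\noindent
{\em Step 3. The exceptional pairs.}

Let $(m,c)$ be exceptional, so that $r_m=r_{m+1}=1$ and $b_m\geq2$. By Step 2, $\Hh_{m-1}$ and $\Hh_{m+1}$ are subbundles near $\ell_c\times\{o\}$. The sheaf $\Hh_m/\Hh_{m-1}$ is saturated of rank one in a vector bundle on a smooth variety, so it is invertible there. Its restriction to $S\times\{o\}$ is an invertible subsheaf of $F_m$, equal to $F_m$ off $\ell_c$. Near $\ell_c$ it is therefore $F_m\otimes\Oc(-\nu\ell_c)$ for some $\nu\geq0$.

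\smallskip
It follows that
\[
\operatorname{ch}\Ee_m-\operatorname{ch}(\Hh_m|_o)=\nu_m(x+a_mxy),
\]
where $\nu_m\geq0$, and $\nu_m=0$ unless $r_m=r_{m+1}=1$ and $b_m\geq2$. By flatness and \eqref{eq:ch}, the invariants of $\tau'$ are
\[
s'_m=s_m+r\nu_m,\qquad \delta'_1=\delta_1,\qquad \delta'_{m+1}=\delta_{m+1}-b_m\nu_m .
\]
Hence
\[
e(\tau')-e(\tau)=w(\tau')-w(\tau)=\sum_{m=1}^{l-1}\nu_m(2-b_m)\leq0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:range}
An admissible type with $k(\tau)\leq r(g-1)$ satisfies \eqref{eq:N}.
\end{lemma}

\begin{proof}
Let $a_i-a_j\geq2$. By \eqref{eq:mu} and (A1), $\mu_j-\mu_i\leq(s_i+s_{j-1})/r$. Either $j-1>i$, or $j-1=i$ and $b_i\geq2$. In both cases $s_i+s_{j-1}+r\delta\leq k(\tau)$. So $\mu_j-\mu_i+\delta\leq k(\tau)/r$.
\end{proof}

\subsection{Smooth and non-reduced components}\label{ss:local}

\begin{proposition}\label{prop:reduced}
Let $\tau$ be rigid and satisfy \eqref{eq:N}. The component $\overline R_\tau$ is generically smooth if $\delta_i=0$ whenever $r_i=1$. Otherwise it is generically non-reduced.
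\end{proposition}

\begin{proof}
Let $\Ee$ define a general point $\varphi\in R_\tau$. By \eqref{eq:ext2}, $\Ext^2(\Ee,\Ee)=\Ext^2_+(\Ee,\Ee)$. For $i<j$ we have $\Hom(F_i,F_j)=0$, so $\Ext^0_+(\Ee,\Ee)=0$. From \eqref{eq:tangent} and \eqref{eq:sums} we get
\[
\dim T_\varphi\Mor_{k(\tau)}=\dim R_\tau+\dim\Ext^1_+(\Ee,\Ee).
\]
We must decide when the last group vanishes.

Assume first that $\delta_i=0$ whenever $r_i=1$, so that all the $F_i$ are locally free. For $i<j$ put $\mathcal G:=R^1p_*\mathcal Hom(F_i,F_j)$. Then $\Ext^1(F_i,F_j)=H^0(\mathcal G)$. If $a_i-a_j=1$, then $\delta_i=\delta_j=0$ by (R1), and $\mathcal G=0$.

Let $a_i-a_j\geq2$. Since $D_i$ and $D_j$ are disjoint, $\mathcal Hom(F_i,F_j)$ has no sections on any line, and $\mathcal G$ is locally free. The natural map
\[
\mathcal G\to\mathcal Hom(U_i,V_j)\otimes H^1(\Oc(a_j-a_i))
\]
is generically an isomorphism, so it is injective. By \eqref{eq:N} and Theorem \ref{thm:hir}, $\Hom(U_i,V_j)=0$. Thus $\Ext^1(F_i,F_j)=0$ for all $i<j$, and $\Ext^1_+(\Ee,\Ee)=0$.

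Assume now that $r_i=1$ and $\delta_i>0$ for some $i$. Apply $\Hom(F_{i-1},-)$ to
\[
0\to F_i\to p^*V_i(a_i)\to\Oc_{Z_i}\to0 .
\]
Since $\Hom(F_{i-1},p^*V_i(a_i))=0$, the non-zero group $\Hom(F_{i-1},\Oc_{Z_i})$ injects into $\Ext^1(F_{i-1},F_i)$. By \S\ref{ss:filt}, $\RHom(F_{i-1},F_i)$ is a subcomplex of $\RHom_+(\Ee,\Ee)$, and the quotient has no cohomology in degree $0$. Hence $\Ext^1_+(\Ee,\Ee)\neq0$.
\end{proof}

\subsection{No other components}\label{ss:noother}

\begin{proposition}\label{prop:noother}
For any $k$, each irreducible component of $\Mor_k$ is $\overline R_\tau$ for a unique type $\tau$, and $\tau$ is rigid.
\end{proposition}

\begin{proof}
The scheme $\Mor_k$ is a finite disjoint union of irreducible constructible sets $R_\tau$, which gives the first assertion. Let $\Ee$ define a general point of a component $\overline R_\tau$. Then $R_\tau$ contains a neighbourhood of this point. By \S\ref{ss:curves}, every small deformation of the sheaf $\Ee$ has type $\tau$.

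\smallskip\noindent
{\em Proof of} (R1). Suppose that $b_i=1$, and put $G:=\Ee_{i+1}/\Ee_{i-1}$. By Lemma \ref{lem:vanish}, $\Ext^2(G,G)=0$. So the stack of coherent sheaves is smooth at $G$, of dimension $-\chi(G,G)$. By the computation in Proposition \ref{prop:stack} and by \eqref{eq:chi}, the sheaves of the same type as $G$ form a locus of dimension
\[
-\chi(G,G)-r_i\delta_{i+1}-r_{i+1}\delta_i .
\]
If $\delta_i+\delta_{i+1}>0$, then $G$ deforms to a sheaf $G'$ of another type. The splitting on the general line is unchanged, since it is balanced.

By Lemma \ref{lem:vanish} and \S\ref{ss:filt}, this deformation lifts to a deformation of $\Ee$ with graded pieces $\Ee_{i-1}$, $G'$ and $\Ee/\Ee_{i+1}$. The type of the deformed sheaf is not $\tau$, a contradiction. So $b_i=1$ forces $\delta_i=\delta_{i+1}=0$, which is (R1).

\smallskip\noindent
{\em Proof of} (R2). Duality identifies $M$ with the moduli space of determinant $\Lambda^{-1}$. So $\Ee^\vee$ defines a general point of a component of the corresponding scheme of morphisms. Lemma \ref{lem:general} and (R1) therefore apply to $\Ee^\vee$. Its relative Harder--Narasimhan filtration consists of the subsheaves $(\Ee/\Ee_m)^\vee$.

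Suppose that $r_i=1$ and $\delta_i>0$, and take $z\in Z_i$. Near $z$, the graded piece
\[
F':=(\Ee/\Ee_{i-2})^\vee/(\Ee/\Ee_{i-1})^\vee
\]
is the image of $(\Ee_i/\Ee_{i-2})^\vee\to F_{i-1}^\vee$. By Lemma \ref{lem:general}-$(ii)$, this image is the kernel of a surjection from $F_{i-1}^\vee$ onto $\mathcal Ext^1(F_i,\Oc_S)\cong\Oc_z$. Hence $F'$ is not locally free at $z$.

By Lemma \ref{lem:general}-$(i)$ for $\Ee^\vee$, the rank $r_{i-1}$ of $F'$ is $1$, and the invariant $\delta$ of this graded piece is positive. The gaps adjacent to $F'$ in the splitting of $\Ee^\vee$ are $b_{i-1}$ and $b_{i-2}$. So (R1) for $\Ee^\vee$ gives $b_{i-2}\geq2$.
\end{proof}

\end{document}
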